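# A characterization of the multi-patch volumes with optimally approximating $C^1$ isogeometric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the three-dimensional multi-patch parameterizations over which $C^1$ isogeometric splines have full approximation order. The patches may be arbitrary regular polynomial or rational maps, and edges and vertices may have any valence. The answer consists of one algebraic condition per interface and one per edge. Neither involves the spline degree $p$ or the regularity $k$, and there is no condition at the vertices. For all $1\le k<p$, these conditions are necessary for optimal order in the maximum norm and for optimal element-wise estimates in $H^2$. For $p\ge k+6$ they are also sufficient, and they yield Sobolev error bounds with constants independent of $p$. If the gluing data of a single interface exceed the admissible degrees, the global $H^2$ error loses at least half an order, for every $p$.

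## 1. Introduction

We characterize the multi-patch volumes that are suitable for conforming isogeometric discretizations of fourth-order problems. Such discretizations require $C^1$ smoothness across the patch interfaces. This constraint depends on the parameterization and may destroy the approximation order of the spline space.

In the plane, Collin, Sangalli and Takacs [8] introduced analysis-suitable $G^1$ (AS-$G^1$) parameterizations, defined by linear gluing data, and analyzed the loss of order outside this class. Reparameterizations and bases were developed in [13, 14]. Recently, Hasanova, Takacs and Takacs [12] proved optimal, $p$-robust error estimates for planar AS-$G^1$ domains. They name volumetric domains and suboptimality results as directions for further work.

For volumes, gluing data, dimensions and bases were studied in [1, 3, 15], mainly for trilinear patches. The experiments in [2] indicate a reduced order for $p=3$ and the optimal order for $p=4$. Other constructions sweep a planar space [16] or raise the degree near the interfaces [7]. To our knowledge, the literature contains no criterion that decides whether a given curved volume admits optimal approximation.

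We give such a criterion and prove both its necessity and its sufficiency. Its first part concerns the interfaces. The four gluing functions must have bidegrees at most $(1,1)$, $(1,1)$, $(2,1)$ and $(1,2)$, and they must admit a splitting in each of the two parameter directions. Its second part has no planar counterpart and does not follow from the first. Along every edge, the linear system that couples the surrounding patches must have enough solutions of degree one.

For sufficiency we follow the plan of [12], in which a tensor-product approximation is corrected by boundary terms. The difficulty in three dimensions is that the boundary terms must themselves solve the gluing equations, both on faces and around edges. We construct them with weighted Boolean sums, cf. [10], and minimal polynomial bases, cf. [9]. For necessity we pass to the limit in the gluing equation and then extract a $p$-th root along each edge. As in the example of de Boor and Höllig [5], reproduction of polynomials alone does not give the full order.

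Section 2 introduces the spaces and the class of AS-$G^1$ volumes. Section 3 states and proves the results, and Section 4 concludes. Appendix A contains examples.

## 2. Analysis-suitable $G^1$ discretizations of multi-patch volumes

### 2.1. Model problem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain and $F\in L^2(\Omega)$. We seek $u\in H^2(\Omega)$ with $(u,v)_{H^2(\Omega)}=(F,v)_{L^2(\Omega)}$ for all $v\in H^2(\Omega)$. The error of a conforming Galerkin method is then the best approximation error in $H^2(\Omega)$. Clamped boundary conditions are discussed in Remark 3.12.

We write $\mathbb P_n$ for the univariate polynomials of degree at most $n$, with $\mathbb P_{-1}=\{0\}$. We write $\mathbb Q_{n,m}$ for the polynomials of degree at most $n$ in $x$ and $m$ in $y$.

### 2.2. Representation of the geometry

The set $\overline\Omega$ is the union of finitely many patches $\mathbf G_i([0,1]^3)$. Each $\mathbf G_i$ is an injective rational map whose denominator and Jacobian determinant have no zero on the closed cube. Two patches are disjoint or share one face, edge or vertex, and there $\mathbf G_j^{-1}\circ\mathbf G_i$ is an isometry. A spline or NURBS geometry enters this setting through its Bézier pieces. We write $\mathbf G=(\mathbf G_i)_i$ and denote pullbacks by $\hat u$.

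At an interface we label the two patches by $\pm$. Using symmetries of the cube, we choose coordinates such that $\mathbf G_+(x,y,0)=\mathbf G_-(x,y,0)$. Cramer's rule gives, at $z=0$,
$$
\alpha_-\partial_z\mathbf G_++\alpha_+\partial_z\mathbf G_-=D\mathbf G_+,\qquad D:=\beta\,\partial_x+\gamma\,\partial_y .
$$
We scale this relation so that $\alpha_\pm$ are *coprime polynomials*, positive on $[0,1]^2$. Then $\beta$ and $\gamma$ are rational without poles on $[0,1]^2$. These *gluing data* are unique up to a constant factor.

### 2.3. Isogeometric function spaces

Let $S_{p,k}$ be the $C^k$ splines of degree $p$ on the uniform partition of $[0,1]$ with grid size $h$. For $1\le k<p$, put
$$
\mathcal V_h:=\{v\in C^1(\overline\Omega):\ v\circ\mathbf G_i\in S_{p,k}^{\otimes3}\text{ for all }i\}.
$$
A patch-wise $C^1$ function $v$ lies in $C^1(\overline\Omega)$ if and only if, on every interface, both pullbacks have the same trace $g$ and the derivatives $f_\pm:=\partial_z\hat v_\pm|_{z=0}$ satisfy the *gluing equation*
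$$
\alpha_-f_++\alpha_+f_-=Dg, \tag{2.1}
$$
cf. [1, 11]. On a boundary face we set $\alpha_\pm=1$, $D=0$ and $f_-:=-f_+$.

### 2.4. Analysis-suitable volumes

Let $\mathcal O$ be the ring of rational functions of $y$ without poles in $[0,1]$. An *$x$-splitting* is a decomposition
$$
D=\alpha_-D_++\alpha_+D_-,\qquad D_\pm=(a_\pm+b_\pm x)\,\partial_x+c_\pm\,\partial_y,\qquad a_\pm,b_\pm,c_\pm\in\mathcal O. \tag{2.2}
$$
A *$y$-splitting* is defined by exchanging the roles of $x$ and $y$. The face condition reads:

**(F)** $\alpha_\pm\in\mathbb Q_{1,1}$, and there are an $x$-splitting and a $y$-splitting.

The two splittings may differ. Together they imply
$$
\alpha_\pm\in\mathbb Q_{1,1},\qquad\beta\in\mathbb Q_{2,1},\qquad\gamma\in\mathbb Q_{1,2}. \tag{2.3}
$$
Given an $x$-splitting, (2.1) holds if and only if
$$
f_\pm=D_\pm g\pm\alpha_\pm q \tag{2.4}
$$
for a function $q$, which is then unique. This extends the planar representation of [8]. We put $\varepsilon:=\max\{\deg_x\alpha_+,\deg_x\alpha_-\}\in\{0,1\}$.

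Assume now that all interfaces satisfy (F), and let $\Sigma$ be an edge. On each patch containing $\Sigma$ we use coordinates with $\Sigma=\{y=z=0\}$ and a common edge parameter $x$. On each face containing $\Sigma$ we use coordinates $(x,y)$ with $\Sigma=\{y=0\}$, together with an $x$-splitting.

An *edge jet* assigns to each of these patches a polynomial of total degree at most two in the two transversal variables, whose coefficients are functions of $x$. On each interface containing $\Sigma$, the two traces must agree and (2.1) must hold modulo $y^2$. Thus (2.4) holds modulo $y^2$ with a unique $q=q_0(x)+q_1(x)y$.

The transversal Taylor polynomials of a smooth function $u$ form an edge jet $Ju$. Every edge jet has a *value* along $\Sigma$. By (2.1) at $y=0$, it also has a physical *gradient* there, which is the same for all patches. An edge jet has *degree at most $n$* if all its coefficients lie in $\mathbb P_n$ and $q_0,q_1\in\mathbb P_{n-\varepsilon}$ on each interface. The edge condition reads:

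**(E)** For every $x_0\in[0,1]$ there are three edge jets of degree at most one whose gradients at $x_0$ are linearly independent.

**Definition 2.1.** The parameterization $\mathbf G$ is *analysis-suitable $G^1$* if all interfaces satisfy (F) and all edges satisfy (E).

**Lemma 2.2.** *Assume (F).*

*(a) If polynomials $g,f_\pm$ of degree at most $n$ in $x$ solve (2.1), then $q\in\mathcal O[x]$ and $\deg_xq\le n-\varepsilon$.*

*(b) The product of edge jets of degrees at most $n$ and $m$, truncated after second order, is an edge jet of degree at most $n+m$.*

*(c) The degree of an edge jet does not depend on the chosen splittings.*

*Proof.* (a) We have $\alpha_-(f_+-D_+g)=-\alpha_+(f_--D_-g)$ in $\mathcal O[x]$. This ring is a localization of $\mathbb R[x,y]$, so it is factorial and $\alpha_\pm$ remain coprime in it. Hence $q\in\mathcal O[x]$. Both products $\alpha_\pm q$ have degree at most $n$ in $x$, which gives the bound.

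(b) Since $D_\pm$ are derivations, the product of jets with data $(g,q)$ and $(\bar g,\bar q)$ has data $(g\bar g,\,g\bar q+\bar gq)$.

(c) If $\varepsilon=0$, the condition on $q$ follows from that on the coefficients. If $\varepsilon=1$, the argument in (a) shows that two splittings differ by $\pm\lambda(y)\alpha_\pm\partial_x$. This changes $q$ by $-\lambda\,\partial_xg$, which has degree at most $n-1$ in $x$. ∎

## 3. Approximation error estimates

### 3.1. The main theorem

For a physical mesh element $K$, let $B_K$ be a ball of radius $C_0h$ centered in $K$, with a sufficiently large $C_0=C_0(\mathbf G,p)$. Functions on $\Omega$ are extended to $\mathbb R^3$ by Stein's operator [18]. Throughout, $h\le1/(3p)$.

**Theorem 3.1.** *Let $k\ge1$ and $p\ge k+6$. The following statements are equivalent.*

*(a) $\mathbf G$ is analysis-suitable $G^1$.*

*(b) There are linear operators $\Pi_h$ into $\mathcal V_h$ such that*
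$$
\|u-\Pi_hu\|_{W^{t,r}(K)}\le C(\mathbf G,p)\,h^{s-t}\|u\|_{W^{s,r}(B_K)}
$$
*for all elements $K$, all $1\le r\le\infty$, all integers $0\le t\le2\le s\le p+1$ and all $u\in W^{s,r}(\mathbb R^3)$.*

*(c) Statement (b) holds for $r=t=2$ and $s=p+1$.*

*(d) $\inf_{v\in\mathcal V_h}\|u-v\|_{L^\infty(\Omega)}=O(h^{p+1})$ for every $u\in C^\infty(\mathbb R^3)$.*

*Moreover, each of (c) and (d) implies (a) for all $1\le k<p$.*

In particular, full order for one pair $(p,k)$ implies full order for all pairs with $p\ge k+6$. The global estimates are also robust in the degree.

**Theorem 3.2.** *Let $\mathbf G$ be AS-$G^1$, $k\ge1$, $p\ge k+6$, and let $0\le t\le2\le s\le p+1$ be integers. Then*
$$
\inf_{v\in\mathcal V_h}\|u-v\|_{H^t(\Omega)}\le C(\mathbf G,s)\,h^{s-t}\|u\|_{H^s(\Omega)}\qquad\text{for all }u\in H^s(\Omega),
$$
*with a constant independent of $h$, $p$ and $k$.*

The degree bounds (2.3) are needed even if only the global energy error is of interest.

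**Theorem 3.3.** *Suppose that some interface violates (2.3), and let $1\le k<p$. Then there are $u\in C^\infty(\mathbb R^3)$ and $c>0$ such that, for all small $h$,*
$$
\inf_{v\in\mathcal V_h}\|u-v\|_{H^2(\Omega)}\ge c\,h^{p-3/2}.
$$

The proofs are completed in Section 3.7. In Sections 3.2–3.5 we assume that $\mathbf G$ is AS-$G^1$ and that $p\ge k+6$. Derivatives of splines are taken element by element.

### 3.2. Estimates for univariate splines

We use two known families of projectors.

**(U1)** The de Boor–Fix projector $\pi_{n,\kappa}$ onto $S_{n,\kappa}$ [4] is local. Its coefficient functionals are combinations of the values $h^j\partial^jw$, $j\le n$, at one point, with weights bounded in terms of $n$. For the B-splines active on the first or last element, we take this point to be $0$ or $1$, respectively. Then $\pi_{n,\kappa}$ interpolates all derivatives up to order $n$ at both ends. For element-wise smooth $w\in C^\kappa$,
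$$
\|\partial^j(w-\pi_{n,\kappa}w)\|_{L^\infty}\le C(n)\,h^{n+1-j}\|\partial^{n+1}w\|_{L^\infty},\qquad j\le n+1 .
$$
This reduces to the case $w\in W^{n+1,\infty}$ by subtracting a spline in $S_{n,\kappa}$.

**(U2)** For $n\ge9$, the Ritz-type projector $\pi_n$ of order five onto $S_{n,n-1}$ from [17, Eq. (8), Lemma 2, Theorem 3] interpolates all derivatives up to order four at both ends. It satisfies
$$
|w-\pi_nw|_{H^j}\le h^{m-j}|w|_{H^m},\qquad 0\le j\le5\le m\le n+1 .
$$

The following boundary functions are a variant of those in [12].

**Lemma 3.4.** *Let $3\le n<p$. There are $\phi_0,\phi_1,\phi_2\in S_{n,n-1}$, supported in $[0,3nh]\subset[0,1)$, with $\phi_j(y)=y^j+O(y^3)$ at $y=0$ and*
$$
\|\partial^i\phi_j\|_{L^r}\le Ch^{j-i+1/r},\qquad i\le3,\quad r\in\{2,\infty\}.
$$
*The constant $C$ is absolute.*

*Proof.* For $m=1,2,3$, let $\psi_m(y)=(1-y/(mnh))_+^n$. Direct integration gives $\|\partial^i\psi_m\|_{L^r}\le Ch^{1/r-i}$. The first three Taylor coefficients of $\psi_m$ are $1$, $-(mh)^{-1}$ and $\frac{n-1}{2n}(mh)^{-2}$. Inverting the Vandermonde matrix of $1,\frac12,\frac13$ gives $\phi_j$ as a combination of the $\psi_m$ with coefficients $O(h^j)$. ∎

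We use this lemma with $n=p-4$, so that $\phi_j\in C^{k+1}$.

### 3.3. Splittings on the faces

The coefficients of a splitting are rational. A weight removes their denominators.

**Lemma 3.5.** *On each face, the $x$-splitting can be chosen together with a polynomial $\rho(y)\in\mathbb P_2$ without zeros in $[0,1]$ such that*
$$
D_\pm(\rho^2w)\in\mathbb Q_{n,m+4}\qquad\text{for all }n,m\text{ and }w\in\mathbb Q_{n,m}.
$$
*Consequently, $D_\pm$ map $S_{p,k+1}\otimes\rho^2S_{p-4,k+1}$ into $S_{p,k}^{\otimes2}$.*

*Proof.* Let $\varepsilon=0$. Then $\alpha_\pm$ are coprime elements of $\mathbb P_1$ in the variable $y$, so $\lambda_+\alpha_-+\lambda_-\alpha_+=1$ with constants $\lambda_\pm$. By (2.2) and (2.3), $\beta\in\mathbb Q_{1,1}$ and $\gamma\in\mathbb Q_{0,2}$. We take $D_\pm=\lambda_\pm D$ and $\rho=1$.

Let $\varepsilon=1$, and write $\alpha_\pm=\alpha_\pm^0(y)+x\,\alpha^1_\pm(y)$. By coprimality,
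$$
R:=\alpha_+^1\alpha_-^0-\alpha_+^0\alpha_-^1\in\mathbb P_2
$$
is not the zero polynomial. We have
$$
R=\alpha_+^1\alpha_--\alpha_-^1\alpha_+,\qquad xR=\alpha_-^0\alpha_+-\alpha_+^0\alpha_- .
$$
Inserting these identities into $R\beta$ and $R\gamma$ gives a decomposition of the form (2.2), possibly with poles in $[0,1]$, such that
$$
Ra_\pm,\ Rb_\pm\in\mathbb P_2,\qquad Rc_\pm\in\mathbb P_3. \tag{3.1}
$$
The pole-free splitting provided by (F) is obtained from it by adding $\pm\lambda(y)\alpha_\pm\partial_x$ with a rational $\lambda$. Since $\alpha_+>0$, the product $R\lambda$ has no pole in $[0,1]$.

Let $\lambda_0$ be the sum of the principal parts of $\lambda$ at its poles in $[0,1]$. Then $R\lambda_0\in\mathbb P_1$. Adding $\pm\lambda_0\alpha_\pm\partial_x$ instead therefore gives a pole-free splitting that still satisfies (3.1).

Let $\rho$ be $R$ with its zeros in $[0,1]$ divided out. Then (3.1) holds with $\rho$ in place of $R$, and the claim follows from
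$$
D_\pm(\rho^2w)=\rho\,(\rho a_\pm+\rho b_\pm x)\,\partial_xw+\rho c_\pm\,(2\rho'w+\rho\,\partial_yw).\qquad∎
$$

### 3.4. Jets along the edges

We call an edge jet *quadratic* if its value and gradient vanish identically.

**Lemma 3.6.** *There are quadratic jets $\kappa_1,\dots,\kappa_N$ of degree at most two such that every quadratic jet with smooth coefficients equals $\sum_l\chi_l(x)\kappa_l$. The $\chi_l$ are obtained from these coefficients by multiplication with a smooth matrix.*

*Proof.* A quadratic jet is described by the coefficient $m$ of $yz$ on each patch and the coefficient $d$ of $y^2/2$ on each face. On an interface we have $q_0=0$, and (2.4) reads
$$
m_\pm=c_\pm d\pm\alpha_\pm q_1,\qquad\text{so that}\qquad\alpha_-m_++\alpha_+m_-=\gamma d . \tag{3.2}
$$
All data are evaluated at $y=0$, and no derivative in $x$ occurs.

Call an interface *flat* if $\gamma(\cdot,0)\equiv0$. A *block* is a maximal sequence of patches around $\Sigma$ joined by flat interfaces. Fix $x$ such that $\gamma(x,0)\ne0$ on all non-flat interfaces, which excludes only finitely many points. A solution of (3.2) at $x$ is determined by one value $m$ per block and by the values $d$ on flat interfaces and boundary faces. We show that jets of degree at most two span all these solutions.

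For $\theta\in\mathbb P_1$, the choice $(d,q_1)=\theta\,(\alpha_-,c_-)$ gives $m_-=0$ and $m_+=\gamma\theta$, and it respects the bounds for degree two. There is a symmetric choice with $m_+=0$. We distinguish three cases.

*Flat interfaces and boundary faces.* On a flat interface, $\theta=1$ gives a jet in which this $d$ is the only nonzero coefficient. On a boundary face, $d=1$ does the same.

*Blocks with one patch.* Let $\gamma_1,\gamma_2\in\mathbb P_1$ be the functions $\gamma(\cdot,0)$ of the two faces of the patch, replaced by $1$ for a boundary face. Use $\theta=\gamma_2$ on the first face and $\theta=\gamma_1$ on the second, and $d=0$ on a boundary face. This gives a jet with $m=\gamma_1\gamma_2$ on the patch and $m=0$ on all others.

*Longer blocks.* Project the transversal vectors $\partial_y\mathbf G$ of the faces onto the normal plane of $\Sigma$. The two faces next to an interface point in opposite directions if the interface is flat, and in independent directions otherwise. A longer block therefore covers an angle of at least $\pi$. Hence either there is at most one such block, or there are two, which cover the full angle and meet along a non-flat interface.

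By (E), the gradients of the jets $\zeta$ of degree at most one and value zero span the normal plane. Indeed, values of such jets are affine in $x$, and constants are jets. The products $\zeta\bar\zeta$ are quadratic jets of degree at most two. Their combinations realize $m=H(\mathbf v,\mathbf v')$ for every symmetric bilinear form $H$ on the normal plane, where $\mathbf v,\mathbf v'$ are the directions of the two faces of a patch.

So we can prescribe $m$ on one longer block. If there are two, the patches at their common interface carry $H(\mathbf v,\mathbf v')$ and $H(\mathbf v,\mathbf v'')$, with $\mathbf v',\mathbf v''$ independent. Both values can again be prescribed. This proves the spanning property.

Now choose jets $\kappa_1,\dots,\kappa_N$ of degree at most two that form a basis of the solutions for all but finitely many $x$, and whose degrees have the least possible sum. They are independent at every $x_0\in[0,1]$. Otherwise a nontrivial combination vanishes at $x_0$ and can be divided by $x-x_0$. The quotient solves (3.2) and can replace a jet of highest degree in the combination, which lowers the sum.

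The matrix with columns $\kappa_l$ thus has a smooth left inverse on $[0,1]$. The resulting representation of a smooth quadratic jet holds for all but finitely many $x$, and by continuity for all $x$. ∎

By (E), there is a jet $\xi$ of degree at most one with value $x$. For a univariate function $\chi$, let
$$
\chi(\xi):=\chi(x)+\chi'(x)(\xi-x)+\tfrac12\chi''(x)(\xi-x)^2,
$$
truncated after second order. By the chain rule this is an edge jet. By Lemma 2.2(b), it has degree at most $n$ if $\chi\in\mathbb P_n$.

**Lemma 3.7.** *There are finitely many jets $\omega_l$ and numbers $o_l\in\{0,1,2\}$ with the following properties. The jet $\omega_l$ has degree at most $o_l$ and no terms of transversal order below $o_l$. For every smooth $u$,*
$$
Ju=\sum_l\chi_l(\xi)\,\omega_l, \tag{3.3}
$$
*where $\chi_l$ is a linear combination, with fixed smooth coefficients, of the derivatives of $u$ of order at most $o_l$ along $\Sigma$.*

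*Proof.* Let $\omega_0=1$, and let $\chi_0$ be the value of $u$. Then $Ju-\chi_0(\xi)$ has value zero, so its gradient is normal to $\Sigma$.

Let the $\omega_l$ with $o_l=1$ be a basis of the jets of degree at most one and value zero. Their gradients span the normal plane at every $x$. The pseudo-inverse of this constant-rank system is smooth and yields functions $\chi_l$ that match the gradient. The remainder is quadratic, and Lemma 3.6 applies to it. ∎

### 3.5. Global compatibility

Fix $r\in\{2,\infty\}$. Consider a function $w$ on a parameter cube, face or edge, of codimension $c=0$, $1$ or $2$, respectively. We say that $w$ has *order $\sigma$* if
$$
\|\partial^\mu w\|_{L^r}\le Ch^{\sigma-|\mu|-c/r} \tag{3.4}
$$
for all multi-indices $\mu$ with entries at most three.

**Proposition 3.8.** *Let $u$ be smooth, with face data $g,f_\pm$. Suppose that the following are given.*

*(A1) On each edge, a jet $\eta_h$ with coefficients in $S_{p,k+1}$ that has degree at most $p$ on each element. The coefficients of transversal order $i$ in $Ju-\eta_h$ have order $\sigma-i$ and vanish at both ends together with two derivatives.*

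*(A2) On each face, a solution $g_h\in S_{p,k+1}^{\otimes2}$, $f_{\pm,h}\in S_{p,k}^{\otimes2}$ of (2.1). The errors $g-g_h$ and $f_\pm-f_{\pm,h}$ have orders $\sigma$ and $\sigma-1$. Their derivatives $\partial_x^i\partial_y^j$ vanish at the corners for $i,j\le2$ and $i,j\le1$, respectively.*

*(A3) On each patch, a spline $w_h\in S_{p,k}^{\otimes3}$. The error $\hat u-w_h$ has order $\sigma$, and its derivatives $\partial^\mu$, $\mu\in\{0,1\}^3$, vanish at the vertices.*

*Then there is $v\in\mathcal V_h$ with $\|u-v\|_{W^{t,r}(\Omega)}\le Ch^{\sigma-t}$ for $t\le2$. The constant depends only on $\mathbf G$ and the constants in the hypotheses. On each element, $v$ depends linearly on the data within distance $O(ph)$.*

*Proof.* We use two rules for (3.4). Suppose that $w$ has order $\sigma$ and $j\le2$. Then $\partial_y^jw|_{y=0}$ has order $\sigma-j$, by the trace inequality
$$
\|w|_{y=0}\|_{L^r}\le C\big(h^{-1/r}\|w\|_{L^r}+h^{1-1/r}\|\partial_yw\|_{L^r}\big).
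$$
Conversely, if $w_j$ has order $\sigma-j$ on $\{y=0\}$, then $w_j\phi_j(y)$ has order $\sigma$ by Lemma 3.4.

*Step 1: matching the faces to the edges.* Consider a face and its edge $y=0$. Let $\delta g$ modulo $y^3$ and $\delta f_\pm$ modulo $y^2$ be the data of $\eta_h$ minus the data from (A2). They satisfy (2.4) modulo $y^2$ with some $\delta q=\delta q_0+\delta q_1y$.

By (A1) and Lemma 2.2(a), the $\delta q_j$ are piecewise polynomials of degree at most $p-\varepsilon$. They are $C^k$, because $\delta q=(\delta f_+-D_+\delta g)/\alpha_+$. Write $\delta g/\rho^2=e_0+e_1y+e_2y^2$ modulo $y^3$, and set
$$
\tilde g=\rho^2\sum_{j\le2}e_j(x)\phi_j(y),\qquad
\tilde f_\pm=D_\pm\tilde g\pm\alpha_\pm\sum_{j\le1}\delta q_j(x)\phi_j(y).
$$
These functions solve (2.1), and they lie in $S_{p,k}^{\otimes2}$ by Lemma 3.5. They agree with $\delta g$ modulo $y^3$ and with $\delta f_\pm$ modulo $y^2$.

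The $e_j$ have order $\sigma-j$. Hence $\tilde g$ and $\tilde f_\pm$ have orders $\sigma$ and $\sigma-1$. For $\tilde f_\pm$, and for the terms built from it below, (3.4) holds for multi-indices with entries at most two, which is all we need.

The corner conditions give $\tilde g=O(x^3)$ and $\tilde f_\pm=O(x^2)$ at $x=0$, and likewise at $x=1$. Both functions vanish near $y=1$. So the corrections for the four edges do not disturb one another. After adding them, the data on every face agree with all adjacent edge jets.

*Step 2: matching the patches to the edges.* At an edge $y=z=0$ of a patch and for $i,j\le1$, let $e_{ij}(x)$ be the coefficient of $y^iz^j$ in $\eta_h-w_h$. It has order $\sigma-i-j$ and vanishes at both ends together with its derivative. Add
$$
\sum_{i,j\le1}e_{ij}(x)\phi_i(y)\phi_j(z)
$$
to $w_h$. This term has order $\sigma$ and does not change the corresponding coefficients on any other edge. Doing so for all twelve edges gives a spline $\tilde w_h$.

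*Step 3: matching the patches to the faces.* On a face $z=0$, let $E_0$ and $E_1$ be the corrected trace and transversal derivative from Step 1 minus those of $\tilde w_h$. They have orders $\sigma$ and $\sigma-1$. By Steps 1 and 2, they vanish on the boundary of the face together with their normal derivatives. Hence $E_0\phi_0(z)+E_1\phi_1(z)$ has order $\sigma$, and its trace and transversal derivative vanish on the other five faces.

Adding these six terms gives a spline in $S_{p,k}^{\otimes3}$ that carries exactly the corrected data on every face. These data solve (2.1), so the patch-wise splines define the required $v\in\mathcal V_h$. ∎

### 3.6. Necessity of the face and edge conditions

In this subsection $\mathbf G$ is arbitrary and $1\le k<p$.

Suppose that (c) or (d) of Theorem 3.1 holds. Let $u$ be smooth, and let $u_h\in\mathcal V_h$ attain the stated order. Comparing $\hat u_h$ on each element with the Taylor polynomial of $\hat u$ of total degree $p$, and using inverse inequalities, we get
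$$
\|\partial^\mu(\hat u-\hat u_h)\|_{L^\infty}\le Ch^{p+1-\max\{|\mu|,2\}},\qquad|\mu|\le p+1. \tag{3.5}
$$
For arbitrary $u_h\in\mathcal V_h$, the same comparison gives, on a parameter face $\Gamma$,
$$
\|\partial^\mu(\hat u-\hat u_h)\|_{L^2(\Gamma)}\le Ch^{3/2-|\mu|}\|u-u_h\|_{H^2(\Omega)}+Ch^{p+1-|\mu|},\qquad2\le|\mu|\le p. \tag{3.6}
$$

**Lemma 3.9.** *(i) Suppose that every smooth $u$ has approximations with $\|u-u_h\|_{H^2(\Omega)}=o(h^{p-3/2})$ along some sequence $h\to0$. Then all interfaces satisfy (2.3).*

*(ii) If (c) or (d) holds, then all interfaces satisfy (F).*

*Proof.* Let $T_nw:=\sum_{j\le n}\partial_x^jw(x,y)(\tau-x)^j/j!$. For a function $u$ with data $g,f_\pm$, define
$$
\mathcal R[u](\tau;x,y):=\alpha_-T_{p-1}f_++\alpha_+T_{p-1}f_--\beta\,T_{p-1}\partial_xg-\gamma\,T_p\partial_yg,
$$
where the gluing data are evaluated at $(\tau,y)$.

For $u_h\in\mathcal V_h$, equation (2.1) on an element is an identity between rational functions. It therefore holds for the polynomial pieces on the whole square. For almost all $(x,y)$ and all $\tau\in[0,1]$, this gives
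$$
\mathcal R[u_h]=(\tau-x)^p\big(\lambda_+\alpha_-(\tau,y)+\lambda_-\alpha_+(\tau,y)\big), \tag{3.7}
$$
with $\lambda_\pm=-\partial_x^pf_{\pm,h}(x,y)/p!$.

All derivatives of $\hat u_h$ in $\mathcal R[u_h]$ have order at most $p$, except for $\partial_x^p\partial_yg_h$. The former converge in $L^2(\Gamma)$, by (3.5) in case (ii) and by (3.6) and the trace theorem in case (i). Since $\partial_x^pg_h$ is continuous in $y$, the exceptional term is its distributional derivative. Hence it converges in the sense of distributions.

In case (ii), $\lambda_\pm$ are bounded by (3.5). Taking weak-$*$ limits, we find that $\mathcal R[u]$ has the form (3.7) with bounded $\lambda_\pm$ for almost all $(x,y)$. By continuity of $\mathcal R[u]$ and compactness, this holds for all $(x,y)\in[0,1]^2$.

In case (i), exclude the finitely many $y$ at which $\operatorname{span}\{\alpha_\pm(\cdot,y)\}$ drops in dimension. In $L^2(0,1)$, with variable $\tau$, project onto the orthogonal complement of the right-hand sides of (3.7). This projection is smooth in $(x,y)$ and annihilates $\mathcal R[u_h]$, hence also $\mathcal R[u]$. So $\mathcal R[u]$ has the form (3.7) for all $x$ and all remaining $y$.

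Any smooth $g$ and $f_-$ are the data of a smooth $u$, because $\mathbf G_-$ extends to a diffeomorphism near the closed cube. Then $f_+$ is determined by (2.1). We make three choices and evaluate at $x=0$.

First, let $g=0$ and $f_\pm=\pm\alpha_\pm x^{p-1}$. Then (3.7) becomes
$$
\alpha_-(\tau,y)\big(\alpha_+(0,y)-\lambda_+\tau\big)=\alpha_+(\tau,y)\big(\alpha_-(0,y)+\lambda_-\tau\big).
$$
The polynomials $\alpha_\pm(\cdot,y)$ are coprime for all but finitely many $y$. Hence $\deg_x\alpha_\pm\le1$.

Second, let $g=x^p$ and $f_-=0$. Then
$$
\mathcal R[u]=p\,\tau^{p-1}\Big(\alpha_-(\tau,y)\frac{\beta(0,y)}{\alpha_-(0,y)}-\beta(\tau,y)\Big).
$$

Third, let $g=yx^p$ and $f_-=0$. Then $\mathcal R[u]$ is $y$ times the preceding expression, minus $\tau^p\gamma(\tau,y)$.

The last two choices show that, for each admissible $y$, there are numbers $a_\pm,b_\pm,c_\pm$ such that, for all $x$,
$$
\beta=\alpha_-(a_++b_+x)+\alpha_+(a_-+b_-x),\qquad\gamma=\alpha_-c_++\alpha_+c_- . \tag{3.8}
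$$
Thus $\partial_x^3\beta=\partial_x^2\gamma=0$. Exchanging $x$ and $y$ completes the proof of (2.3).

In case (ii), (3.8) is a linear system whose entries are polynomials in $y$, and it has uniformly bounded solutions on $[0,1]$. Outside a finite set, its solution of least norm is a rational function of $y$. This function is bounded and so has no pole in $[0,1]$. It defines an $x$-splitting, and a $y$-splitting is obtained in the same way. ∎

**Lemma 3.10.** *If (c) or (d) holds, then all edges satisfy (E).*

*Proof.* Condition (F) holds by Lemma 3.9. Fix an edge and a point $x_0$ on it, and put $X=x-x_0$.

Take the polynomial pieces of $u_h$ on the elements around the edge over one interval containing $x_0$. By Lemma 2.2(a), they define an edge jet of degree at most $p$. By (3.5), its Taylor coefficients of total order at most $p$ at $(x_0,0,0)$ converge to those of $Ju$. Linear images of finite-dimensional spaces are closed. So, for every smooth $u$, some jet of degree at most $p$ has exactly these Taylor coefficients.

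Choose smooth functions $w_1,w_2,w_3$ with values $X,0,0$ on the edge and independent gradients at $x_0$. Let $\ell_i$ be the first-order transversal part of $Jw_i$ at $x_0$. Below, a superscript $(j)$ denotes the part of a jet of transversal order $j$.

For $u=w_1^p$ we obtain a jet $\eta$ of degree at most $p$ with
$$
\eta^{(0)}=X^p,\qquad\eta^{(1)}=pX^{p-1}\big(\ell_1+O(X)\big),\qquad\eta^{(2)}=\tbinom p2X^{p-2}\big(\ell_1^2+O(X)\big).
$$
We take its $p$-th root by setting, on each patch,
$$
\xi^{(0)}=X,\qquad\xi^{(1)}=\frac{\eta^{(1)}}{pX^{p-1}},\qquad
\xi^{(2)}=\frac{\eta^{(2)}-\binom p2X^{p-2}(\xi^{(1)})^2}{pX^{p-1}} .
$$
Both numerators have degree at most $p$ and are divisible by $X^{p-1}$. Thus $\xi$ has coefficients in $\mathbb P_1$, and $\xi^p=\eta$.

For $u=w_1^{p-1}w_i$, $i=2,3$, we obtain a jet $\bar\eta$ of degree at most $p$ with
$$
\bar\eta^{(0)}=0,\qquad\bar\eta^{(1)}=X^{p-1}\big(\ell_i+O(X)\big),\qquad\bar\eta^{(2)}=(p-1)X^{p-2}\big(\ell_1\ell_i+O(X)\big).
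$$
Set
$$
\zeta^{(0)}=0,\qquad\zeta^{(1)}=\frac{\bar\eta^{(1)}}{X^{p-1}},\qquad
\zeta^{(2)}=\frac{\bar\eta^{(2)}-(p-1)X^{p-2}\xi^{(1)}\zeta^{(1)}}{X^{p-1}} .
$$
Again the coefficients lie in $\mathbb P_1$, and $\xi^{p-1}\zeta=\bar\eta$.

These formulas commute with restriction to an interface, so the traces of $\xi$ and $\zeta$ match. By the product rule, $\xi$ and $\zeta$ satisfy (2.1) modulo $y^2$ where $X\ne0$, and by continuity everywhere. Hence they are edge jets.

It remains to bound the degree of $q$. Modulo $y^2$ we have
$$
q_\eta=p\,g_\xi^{p-1}q_\xi,\qquad q_{\bar\eta}=g_\xi^{p-1}q_\zeta+(p-1)g_\xi^{p-2}g_\zeta\,q_\xi .
$$
We compare coefficients of $y^0$ and $y^1$ successively. For each coefficient of $q_\xi$ and $q_\zeta$, its product with $X^{p-1}$ lies in $\mathbb P_{p-\varepsilon}$. The coefficient itself is smooth at $x_0$ by (2.4), so it lies in $\mathbb P_{1-\varepsilon}$.

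Thus $\xi$ and the two jets $\zeta$ have degree at most one. Their gradients at $x_0$ are those of $w_1,w_2,w_3$. ∎

### 3.7. Proofs of the theorems

*Proof of Theorem 3.1.* Statement (b) implies (c) and (d). By Lemmas 3.9 and 3.10, each of these implies (a). It remains to derive (b) from (a).

Let $u$ be smooth, and let $\pi_n:=\pi_{n,n-1}$ be as in (U1). We verify (A1)–(A3) for $r=\infty$ and $\sigma=p+1$.

*Patches.* The spline $w_h=\pi_p^{\otimes3}\hat u$ satisfies (A3).

*Edges.* Using (3.3), set
$$
\eta_h:=\sum_l(\pi_{p-o_l}\chi_l)(\xi)\,\omega_l . \tag{3.9}
$$
By Lemma 2.2(b), this jet has degree at most $p$ on each element. Its coefficients of transversal order $i\le2$ contain at most $i-o_l$ derivatives of $\pi_{p-o_l}\chi_l$. They are therefore in $C^{p-3}\subset C^{k+1}$, and their errors have order $p+1-i$. The end conditions involve at most four derivatives of $\chi_l$, and these are interpolated. This is (A1).

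*Faces.* Let $D^x_\pm$ and $\rho(y)$ be as in Lemma 3.5. Put $P^yw:=\rho^2\pi_{p-4}(w/\rho^2)$, acting in the variable $y$. Define $D_\pm^y$ and $P^x$ symmetrically. Set
$$
g_1=\pi_p^xP^yg,\qquad g_2=P^x(\pi_p^y-P^y)g,\qquad g_h=g_1+g_2,\qquad f^0_\pm=D^x_\pm g_1+D^y_\pm g_2 .
$$
Then $g_h\in S_{p,k+1}^{\otimes2}$, and $f_\pm^0\in S_{p,k}^{\otimes2}$ by Lemma 3.5. These functions solve (2.1). Moreover,
$$
g-g_h=(I-\pi_p^x\pi_p^y)g+(\pi_p^x-P^x)(\pi_p^y-P^y)g .
$$
The first term has order $p+1$. The second has order $2(p-3)\ge p+1$, since $p\ge7$. The required derivatives of both terms vanish at the corners.

To make the transversal derivatives accurate, put
$$
q=\frac{f_+-f_+^0}{\alpha_+},\qquad q_h=\pi_{p-1,k}^{\otimes2}\,q,\qquad f_{\pm,h}=f_\pm^0\pm\alpha_\pm q_h .
$$
These functions lie in $S_{p,k}^{\otimes2}$, and (2.1) still holds. By (U1), the element-wise derivatives of $g_1$ and $g_2$ of any fixed order are bounded uniformly in $h$. The same is then true of $q$, which is $C^k$ across all knot lines. Hence
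$$
f_+-f_{+,h}=\alpha_+(q-q_h)
$$
has order $p$ and satisfies the corner conditions. The identity
$$
\alpha_+(f_--f_{-,h})=D(g-g_h)-\alpha_-(f_+-f_{+,h})
$$
gives the same for $f_-$, as the bounds above hold for derivatives of every fixed order. This is (A2).

Proposition 3.8 now yields a linear operator $Q_h:C^\infty(\mathbb R^3)\to\mathcal V_h$ with
$$
\|u-Q_hu\|_{W^{t,\infty}(\Omega)}\le C(u)\,h^{p+1-t}. \tag{3.10}
$$
All steps are local, so $Q_hu|_K$ depends only on $u$ in a ball $B$ of radius $O(h)$ around $K$.

The operator is also stable in scaled norms. Suppose that $h^j|u|_{W^{j,\infty}}\le1$ for all $j\le M$, with $M=M(p)$ large enough. The bounds on the functionals in (U1) show that $w_h,g_1,g_2$ have order $0$, that $f^0_\pm,q,q_h$ have order $-1$, and that $\pi_{p-o_l}\chi_l$ has order $-o_l$. So Proposition 3.8 applies with $\sigma=0$. By locality,
$$
h^t\|Q_hu\|_{W^{t,\infty}(K)}\le C\sum_{j\le M}h^j|u|_{W^{j,\infty}(B)}. \tag{3.11}
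$$

Let $u^h$ be the convolution of $u$ with a smooth kernel of support radius $h$ that reproduces polynomials of total degree $p$. Define $\Pi_hu:=Q_hu^h$. The Bramble–Hilbert lemma [6] gives a polynomial $P$ of total degree less than $s$ with
$$
|u-P|_{W^{j,r}(B_K)}\le Ch^{s-j}U\quad(j\le s),\qquad U:=\|u\|_{W^{s,r}(B_K)} .
$$
The coefficients of $P$ are bounded by $Ch^{-3/r}U$, and $h^j|u^h-P|_{W^{j,\infty}(B)}\le Ch^{s-3/r}U$ for $j\le M$. Write
$$
u-\Pi_hu=(u-P)+(P-Q_hP)+Q_h(P-u^h).
$$
We estimate the second term by applying (3.10) to the monomials, and the third by (3.11). Since $K$ has volume $O(h^3)$, this proves (b). ∎

*Proof of Theorem 3.2.* There are only finitely many pairs $(p,k)$ with $p<s+11$. For these we sum the estimates in Theorem 3.1(b).

Let $p\ge s+11$ and $\|u\|_{H^s(\Omega)}=1$. All constants below depend only on $\mathbf G$ and $s$. Convolving $u$ at scale $h$ with a kernel that reproduces polynomials of degree less than $s$ changes it by $O(h^{s-t})$ in $H^t$. We may therefore assume that $u$ is smooth, with $\|u\|_{H^j}\le Ch^{s-j}$ for the finitely many $j\ge s$ used below. By the trace inequality, its derivatives of order at most $j$ are bounded in $L^2$ by $Ch^{s-j-c/2}$ on faces $(c=1)$ and edges $(c=2)$.

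Now let $\pi_n$ be the projectors from (U2), and let $m=\max\{s,5\}$. Define $w_h$ and $P^y$ as above, and $\eta_h$ by (3.9). On the faces, take
$$
g_h=\pi^x_pP^yg,\qquad f_{\pm,h}=D_\pm g_h\pm\alpha_\pm\,\pi_{p-1}^{\otimes2}q, \tag{3.12}
$$
with $q$ from (2.4). The membership and interpolation conditions in (A1)–(A3) hold as before.

On an edge, for $j\le5$,
$$
|\chi_l-\pi_{p-o_l}\chi_l|_{H^j}\le h^{m-j}|\chi_l|_{H^m}\le Ch^{s-o_l-j-1}.
$$
On a face, write $I-\pi_p^xP^y=A+A'-AA'$ with $A=I-\pi_p^x$ and $A'=I-P^y$. Applying (U2) to each factor gives
$$
\|\partial_x^i\partial_y^j(g-g_h)\|_{L^2}\le Ch^{s-i-j-1/2},\qquad i,j\le5 .
$$
In the same way, $q-\pi_{p-1}^{\otimes2}q$ has order $s-1$, and $\hat u-w_h$ has order $s$. By (2.4), $f_\pm-f_{\pm,h}$ has order $s-1$. Thus (A1)–(A3) hold with $r=2$ and $\sigma=s$, and Proposition 3.8 gives the result. ∎

*Proof of Theorem 3.3.* If no such $u$ existed, the hypothesis of Lemma 3.9(i) would hold, and all interfaces would satisfy (2.3). ∎

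**Remark 3.11 (Lower degrees).** Suppose that each interface has a *common* splitting, that is, one which is both an $x$- and a $y$-splitting. Then $D_\pm$ is an affine function of $x$ times $\partial_x$ plus an affine function of $y$ times $\partial_y$. It therefore maps $S_{p,k+1}^{\otimes2}$ into $S_{p,k}^{\otimes2}$. We can take $\rho=1$, use $n=p-1$ in Lemma 3.4, and use (3.12) with $P^y=\pi_p^y$ in both proofs. The only remaining restriction is $C^{p-3}\subset C^{k+1}$ in (3.9). Theorems 3.1 and 3.2 then hold for $p\ge k+4$, which includes $C^1$ quintics.

**Remark 3.12 (Clamped boundaries).** For smooth $u\in H_0^2(\Omega)$, the order in (3.10) is attained in $\mathcal V_h\cap H^2_0(\Omega)$. The data (A2) vanish on boundary faces, so we only have to check that Step 1 of Proposition 3.8 leaves them unchanged.

Along a boundary edge, the Hessian of $u$ annihilates the tangent planes of both boundary faces. Hence $Ju=0$, unless the interior angle is identically $\pi$. In that case $Ju$ is quadratic, with $m=0$ on the two outer patches and $d=0$ on the boundary faces. Every block that contains no outer patch is then a single patch. The proof of Lemma 3.6 applies to this subsystem and gives generators $\kappa_l$ with vanishing boundary data.

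## 4. Conclusions

Conditions (F) and (E) describe exactly the regular rational multi-patch volumes over which $C^1$ isogeometric splines have full local approximation order. They extend the planar AS-$G^1$ concept to three dimensions and carry the $p$-robust estimates of [12] over to volumes. They also specify the constraints that a volumetric reparameterization method has to enforce.

Two questions are not settled here. We do not know the smallest value of $p-k$ for which the conditions are sufficient. Further, for optimality in the global $H^2$ norm alone we have shown that (F) and (E) are sufficient and that (2.3) is necessary. We do not claim that the remaining conditions are necessary in that norm, since a loss of one order confined to a tube of radius $O(h)$ does not affect the global rate.

## Appendix A. Checking the conditions

Given (2.3), an $x$-splitting exists if and only if the least-norm solution of (3.8) exists for generic $y$ and has no pole in $[0,1]$. By the proof of Lemma 3.5, this is automatic if $R$ has no zero in $[0,1]$. The edge jets of degree at most one form the kernel of a constant matrix. Condition (E) says that the $3\times3$ minors of their gradients have no common zero in $[0,1]$.

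**Two patches.** Suppose that an edge lies in only one interface, and that this interface satisfies (F). Inserting $(g,q)=(x,0)$, $(y,0)$ and $(0,1)$ into (2.4) gives the three jets required by (E). A two-patch volume is therefore AS-$G^1$ if and only if (F) holds.

**Extrusions.** For the product of a planar geometry with an interval, $\gamma=0$ and the other gluing data depend only on $x$. Condition (F) is then the planar condition of [8], and the splitting is common. Along vertical edges, the three physical coordinates verify (E). All other edges lie in at most one interface.

**Projective patches.** If all $\mathbf G_i$ are projective maps, then
$$
\mathbf G_-^{-1}\circ\mathbf G_+(x,y,z)=\frac{(x+az,\ y+bz,\ -cz)}{1+dz}
$$
with constants $a,b,d$ and $c>0$. Hence $\alpha_-=1$, $\alpha_+=c$ and $D=(a-dx)\partial_x+(b-dy)\partial_y$, so that $D_+=D$, $D_-=0$ is a common splitting. Around an edge, the maps $\mathbf G_1^{-1}\circ\mathbf G_i$ fix the $x$-axis pointwise and are therefore affine in $x$. The components of $\mathbf G_1^{-1}$ thus verify (E).

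This covers the subdivision of each tetrahedron of a mesh into four patches $(P_0+xP_1+yP_2+zP_3)/(1+x+y+z)$. Composition with a rational diffeomorphism preserves the gluing data and gives curved examples.

**Trilinear patches.** Under the genericity assumption of [15, Assumption 1], the polynomials $\alpha_\pm$ are coprime of bidegree $(2,2)$. Such volumes violate (2.3), and Theorem 3.3 applies to them.

**Condition (E) does not follow from (F).** Let $\mathbf v_1=(1,0)$, $\mathbf v_2=(0,1)$ and
$$
\mathbf v_{i+1}=\mathbf v_i-(1+x)\,\mathbf v_{i-1},\qquad i=2,3,4 .
$$
The four patches $\mathbf G_i=(x,\ y\,\mathbf v_i+z\,\mathbf v_{i+1})$, $i=1,\dots,4$, are regular and surround a reentrant boundary edge. Each interface has $\alpha_-=1$, $\alpha_+=1+x$ and $D=\partial_y$, so (F) holds.

The derivatives $e_i$ of an edge jet in the directions $(0,\mathbf v_i)$ satisfy $e_{i+1}=e_i-(1+x)e_{i-1}$. If all $e_i$ lie in $\mathbb P_1$, then $e_1,e_2,e_3$ are constant, and the equation for $i=2$ forces $e_1=0$. So (E) fails. Any two adjacent patches form an AS-$G^1$ volume, but the four-patch volume does not have full order in the maximum norm for any $1\le k<p$.
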